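# Sharp Thresholds for Envy-Freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when envy-free allocations exist in three standard random models of fair division. For arbitrary valuations with randomly relabeled goods, $m=\omega(n^2)$ goods suffice when $n\mid m$. This is optimal; the previous bound was $\omega(n^{360})$. The same number of goods gives EFX allocations for all monotone valuations, without divisibility. For i.i.d. additive utilities we find the sharp threshold for every remainder of $m$ modulo $n$, once $m/n$ exceeds a constant. For groups of agents we close the logarithmic gap between the known bounds, with the sharp leading constant.

## 1. Results

An allocation partitions $m$ goods into $n$ bundles. It is *envy-free* (EF) if every agent weakly prefers her bundle to every other bundle. It is *EFX* if she weakly prefers it to every other bundle with any one good removed. "With high probability" (w.h.p.) means with probability tending to 1. We write $(x)_d=x(x-1)\cdots(x-d+1)$ and $x_+=\max(x,0)$.

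### Arbitrary valuations

In the *random renaming model* of Benadè, Halpern, Psomas and Verma [3], each agent starts with an arbitrary set function and relabels the goods by an independent uniform permutation.

For $n\mid m$, they proved that EF allocations exist w.h.p. for two agents, and for "order-consistent" valuations when $m=\omega(n^2)$. For that class they also obtained EFX without divisibility. General valuations with $n\ge3$ were their main open question. Manurangsi [11] recently proved EF existence when $n\mid m$ and $m=\omega(n^{360})$, and asked for the gap between $n^2$ and $n^{360}$ to be closed.

**Theorem 1.** *Let $n\ge3$ and $m/n^2\to\infty$. In the random renaming model, uniformly over the valuations:*

1. *If $n\mid m$, an EF allocation exists w.h.p.*
2. *If the valuations are monotone, an EFX allocation exists w.h.p., for every such $m$.*

Part 1 is optimal. If each agent values only one good and $m=O(n^2)$, two agents want the same good with probability bounded away from zero [3]. Part 2 holds even though EFX allocations need not exist for monotone valuations in the worst case [2].

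### Additive utilities

Now let utilities be additive and i.i.d., with a fixed density on $[0,1]$ bounded between $1/\beta$ and $\beta$.

Dickerson et al. [5] showed that $m=\Omega(n\log n)$ goods suffice for EF. Manurangsi and Suksompong [14] improved this to $Cn\log n/\log\log n$ for a large constant $C$. In [13] they showed that this order is necessary when $m\bmod n\in[n^\varepsilon,n-n^\varepsilon]$, and that $m\ge2n$ suffices when $n\mid m$. The leading constant and the "almost divisible" case remained open.

Write
$$m=Rn-s,\qquad R=\lceil m/n\rceil,\qquad 0\le s<n.$$
Let $p$ be the probability that $R$ independent utilities sum to more than $R-1$. Then $\beta^{-R}/R!\le p\le\beta^R/R!$.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is $R_0$ such that the following holds as $n\to\infty$, uniformly in $R\ge R_0$ and $s$.*

- *If $sp\le(1-\varepsilon)R\ln n$, an EF allocation exists w.h.p.*
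- *If $sp\ge(1+\varepsilon)R\ln n$, w.h.p. none exists.*

For uniform utilities the transition is at $s\approx R\cdot R!\,\ln n$. The two sides of a multiple of $n$ therefore behave very differently. For $R_0\le R\le(1-\varepsilon)\ln n/\ln\ln n$, envy-freeness is w.h.p. possible with $Rn-1$ goods and impossible with $Rn+1$.

### Groups

Suppose the bundles go to $n$ fixed groups of $k$ agents each. All $N=nk$ agents have i.i.d. utilities as above, and each must weakly prefer her group's bundle. Manurangsi and Suksompong [12] proved existence for $m=\Omega(N\log N)$. They also proved that the probability of existence is at most $n^{m-N}$ when $m<N$. The logarithmic gap is listed as open in [14].

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is $R_0$ such that the following holds as $n\to\infty$, uniformly in $R\ge R_0$, $s$ and $k$.*

- *If $k\le(1-\varepsilon)R$ and $s\le R^{(1-\varepsilon)R}\ln n$, an EF allocation exists w.h.p.*
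- *If $m<N$ or $s\ge R^{(1+\varepsilon)R}\ln n$, w.h.p. none exists.*

*For fixed $n$ and $k\to\infty$, an EF allocation exists w.h.p. when $m\ge CN$, where $C=C(n,\beta)$.*

Consequently, as $n\to\infty$ and for every group size, the number of goods beyond which EF allocations exist for all remainders is
$$(1+o(1))\max\left\{N,\ \frac{n\ln n}{\ln\ln n}\right\}.$$

These are existence results for random instances. We claim no efficient algorithms, and we do not settle worst-case EFX for additive valuations. The standard probabilistic inequalities used below can be found in [4].

## 2. Arbitrary valuations: proof of Theorem 1

As in [11], we give each agent a bundle from her top tier, and use expansion of the Kneser graph to keep other bundles out of that tier. The new step is a positive semidefinite comparison. It reduces the second moment to the case of agents who want a few specified goods, where it can be computed exactly.

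Let $q=\lfloor m/n\rfloor$ and $\nu=m/q\ge n$. For large $m$ we have $q\ge\sqrt m$. Let $\Omega$ be the family of $q$-sets of goods, with the uniform measure.

Choose $\alpha\in[m^{-60},2m^{-60}]$ with $\alpha|\Omega|$ an integer. Let $T_i$ consist of agent $i$'s best $\alpha|\Omega|$ sets in $\Omega$, with ties broken before relabeling. Put $f_i=\mathbf 1_{T_i}/\alpha$.

### 2.1 Harmonic analysis on $\Omega$

Identify sets with indicator vectors $x$. Let $V_d$ be the span of the polynomials $\prod_{l=1}^d(x_{i_l}-x_{j_l})$ with $2d$ distinct indices. We use the classical orthogonal decomposition $L^2(\Omega)=\bigoplus_{d=0}^qV_d$. Its summands are pairwise non-isomorphic irreducible representations of the symmetric group, of dimensions $\binom md-\binom m{d-1}$ (see [7]). Since $q\le m/3$, we have $\dim V_d\ge\frac12\binom md$.

Every $g\in V_d$ is homogeneous and multilinear. So if $S'$ is a uniform $K$-subset of $S$, then
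$$\mathbb E\,g(S')=\frac{(K)_d}{(|S|)_d}\,g(S).\tag{1}$$
Also, complementing a set multiplies $g$ by $(-1)^d$. These two facts give the eigenvalues on $V_d$ of two Markov operators on $\Omega$.

- Moving to a uniform disjoint set has eigenvalue $(-1)^d(q)_d/(m-q)_d$. Its absolute value is at most $(\nu-1)^{-d}$.
- Keeping $K$ random elements and extending them to a uniform $q$-set has eigenvalue $\lambda_{K,d}=\frac{(K)_d(m-q)_d}{(q)_d(m-K)_d}$.

The second operator has the following kernel with respect to the uniform measure:
$$U_K(S,S')=\binom{|S\cap S'|}{K}\binom mK\Big/\binom qK^2 .$$
Using $(m)_d/(m-K)_d\ge e^{Kd/m}$, we get
$$\lambda_{K,d}\dim V_d\ \ge\ \tfrac12\binom Kd(\nu-1)^de^{Kd/m}.\tag{2}$$

Let $T\subseteq\Omega$ have measure $\alpha$. Let $a_d$ be the squared norm of the projection of $f=\mathbf 1_T/\alpha$ on $V_d$. Then $a_0=1$ and $\sum_d a_d=1/\alpha$.

**Lemma 1.**

(a) $a_1\le3(\nu-1)\ln(1/\alpha)/\ln\nu$.

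(b) *For $d\le q/20$ and $r\ge2$, we have $a_d\le4\alpha^{-2/r}(50r\nu)^d$.*

*Proof.* (a) Let $w=1/\nu$, and let $P_j$ be the fraction of sets in $T$ that contain $j$. The numbers $P_j/w$ have mean 1. Maclaurin's inequality therefore gives $\mathbb E_{S\in\Omega}\prod_{j\in S}(P_j/w)\le1$. Restricting to $T$ and applying Jensen's inequality yields
$$\sum_j\psi(P_j)\le\ln(1/\alpha),\qquad \psi(P):=P\ln(P/w)-P+w.$$
Since $\psi''$ is decreasing, so is $\psi(P)/(P-w)^2$. Moreover $\psi(1)\ge\frac13\ln\nu$ for $\nu\ge3$. Hence
$$\sum_j(P_j-w)^2\le3(1-w)^2\ln(1/\alpha)/\ln\nu .$$
If $g=\sum c_jx_j$ with $\sum c_j=0$, then $\|g\|_2^2\ge w(1-w)\sum c_j^2$ and $\langle f,g\rangle=\sum c_j(P_j-w)$. Cauchy–Schwarz gives (a).

(b) Let $\mu$ be the product measure with bias $1/(2\nu)$, and let $g\in V_d$. Biased hypercontractivity [15, Theorem 10.21] gives $\|g\|_{r,\mu}\le(2r\nu)^{d/2}\|g\|_{2,\mu}$.

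A $\mu$-random set has size in $[q/4,q]$ with probability at least $1/2$. For $K$ in that range, $(K)_d/(q)_d\ge5^{-d}$. So (1) and Jensen's inequality give $\|g\|_{r,\Omega}\le2\cdot5^d\|g\|_{r,\mu}$.

The two squared $L^2$ norms are invariant quadratic forms on $V_d$, so they are proportional by irreducibility. On a generator, the first is at most $\nu^{-d}$ under $\mu$, and the second is $2^d(q)_d(m-q)_d/(m)_{2d}\ge\nu^{-d}$ on $\Omega$. Therefore
$$\|g\|_{r,\Omega}\le2(50r\nu)^{d/2}\|g\|_{2,\Omega}.$$
Finally, Hölder's inequality gives $\langle f,g\rangle\le\alpha^{-1/r}\|g\|_{r,\Omega}$. ∎

Let $(S,S')$ be a uniform pair of disjoint $q$-sets. Part (b) with $r=4$ gives
$$\Pr[S'\in T\mid S\in T]\le\sum_d\frac{\alpha a_d}{(\nu-1)^d}\le4\sqrt\alpha\sum_{d\le3\log_2m}300^d+m^{-3}=O(m^{-3}).\tag{3}$$

### 2.2 The comparison

Let $X=(X_1,\dots,X_n)$ be a uniform tuple of disjoint $q$-sets, and let $X'$ be an independent copy. Define $Z=\mathbb E_X\prod_if_i(X_i)$, a function of the random relabelings. Then $\mathbb EZ=1$ and
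$$\mathbb EZ^2=\mathbb E_{X,X'}\prod_iL_i(X_i,X_i'),\qquad L_i(S,S'):=\mathbb E[f_i(S)f_i(S')].$$
The kernel $L_i$ is positive semidefinite and permutation invariant, so it acts as a scalar on each $V_d$. Taking traces shows that this scalar is $a_d/\dim V_d$, with $a_d$ computed for $T_i$.

Set
$$A=\left\lceil\frac{12\ln(1/\alpha)}{\ln\nu}\right\rceil,\quad B=\lceil\ln^7m\rceil,\quad D=\lceil\ln^2m\rceil,\quad w_d=\frac{2e^{-d^2/m}}{\alpha(\nu-1)^d},$$
and define
$$G=(1-1/B)\,U_A+(1/B)\,U_B+\sum_{D<d\le q}w_dU_d .$$
We claim that $L_i\preceq G$. By (2), this can be checked one level at a time.

- For $d=0$, the eigenvalue of $G$ is at least 1.
- For $d=1$, the first term contributes at least $A(\nu-1)/4\ge a_1$, by Lemma 1(a).
- For $2\le d\le D$, the second term contributes at least $\frac12(\sqrt B(\nu-1)/D)^d$. For large $m$ this exceeds $4e^2(50\nu\ln(1/\alpha))^d$, which bounds $a_d$ by Lemma 1(b) with $r=\ln(1/\alpha)$.
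- For $d>D$, the term $w_dU_d$ contributes at least $1/\alpha\ge a_d$.

By telescoping and the Schur product theorem, $\prod_iG(X_i,X_i')-\prod_iL_i(X_i,X_i')$ is a positive semidefinite kernel on tuples. Its average is therefore nonnegative, so
$$\mathbb EZ^2\le\mathbb E_{X,X'}\prod_iG(X_i,X_i').$$

Expand the product on the right. Each term is computed by choosing $K_i$ elements of every $X_i$ and asking that they lie in $X_i'$. With $K=\sum_iK_i$, this gives
$$\mathbb E\prod_iU_{K_i}(X_i,X_i')=\frac{\prod_i(m)_{K_i}}{(m)_K}\le\frac{m^K}{(m)_K}\le e^{K^2/m}.$$
The last step uses $-\int_0^y\ln(1-u)\,du\le y^2$ for $0\le y\le1$.

Write $K=y+z$, where $y$ sums the indices taken from the first two terms of $G$ and $z$ sums the remaining "tail" indices. Then
$$K^2\le101y^2+1.01z^2\le101y^2+1.01\,n\sum_{\text{tail}}K_i^2 .$$
For $d\le m/n$ and $n\ge3$,
$$w_de^{1.01nd^2/m}\le\frac2\alpha\, e^{d(1.01-1/n-\ln(n-1))}\le\frac2\alpha\, e^{-d/100}.$$
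The sum of these bounds over $d>D$ is $o(1/m)$. Hence
$$\mathbb EZ^2\le(1+o(1))\,\mathbb E\,e^{101Y^2/m},$$
where $Y$ is a sum of $n$ independent variables, each equal to $B$ with probability $1/B$ and to $A$ otherwise.

Put $\omega=m/n^2$. Then $A=O(\ln\omega)$, so $(\mathbb EY)^2/m\le(A+1)^2/\omega\to0$. By Hoeffding's inequality, $Y-\mathbb EY$ is sub-Gaussian with variance proxy $nB^2=o(m)$. Thus $\mathbb EZ^2\le1+o(1)$, and $Z\to1$ in probability.

### 2.3 Completing the allocation

Extend each $X$ to an allocation by giving the $m-nq<n$ unused goods to distinct agents, by any fixed rule. Call $X$ *spoiled* if, for some $i\ne j$, a $q$-subset of $j$'s bundle belongs to $T_i$. By (3), spoiled tuples contribute $O(n^2(q+1)m^{-3})=o(1)$ to $\mathbb EZ$.

So w.h.p. some unspoiled $X$ has $X_i\in T_i$ for all $i$. Each agent then weakly prefers $X_i$ to every $q$-subset of every other bundle. If $n\mid m$, this is envy-freeness. In general, every proper subset of a bundle lies in one of its $q$-subsets, so monotonicity gives EFX. ∎

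## 3. Additive utilities: non-existence

From now on utilities are additive. The *loss* of a good to an agent is one minus its utility. Let $p_r(x)$ be the probability that $r$ independent losses sum to less than $x$. Thus $p=p_R(1)$, and
$$p_r(x)\le(\beta x)^r/r!\le(e\beta x/r)^r.\tag{4}$$

We first show that $p_R(2)\ge Rp$ for $R\ge16\beta^2$. If $R$ losses sum to less than 1, at least half of them are at most $2/R$. By symmetry, $p\le(4\beta/R)\,p_{R-1}(1)$.

Now consider the $R$ events "loss $j$ exceeds $1/2$ and the other losses sum to less than 1". At most two can occur together, and each makes the total less than 2. Hence $p_R(2)\ge Rp_{R-1}(1)/(4\beta)\ge Rp$.

It follows that for every $R$-set $S$ and integer $1\le d\le R$,
$$\Pr[u_i(S)\le R-d]\le e^{-dp}.\tag{5}$$

Suppose an EF allocation has $t$ bundles of size at least $R$. We have $t\ge1$, since $s<n$. Choose an $R$-subset of each such bundle.

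The other $n-t$ bundles $A_i$ fall short of size $R$ by at least $s$ in total. Choose integers $1\le d_i\le R-|A_i|$ with $\sum d_i=\max(s,n-t)$. Then $\sum(d_i-1)<t$, and each of these agents $i$ values every chosen subset at most $R-d_i$.

There are at most $n^t$ choices for the owners of the large bundles, $n^t$ for $(d_i)$, and $(en)^{Rt}$ for the subsets. By (5) and independence,
$$\Pr[\text{an EF allocation exists}]\le\sum_{t\ge1}\left(n^{R+2}e^{R}e^{-sp}\right)^t.$$
This is $o(1)$ when $sp\ge(1+\varepsilon)R\ln n$ and $R\ge R_0$, which proves the negative part of Theorem 2.

For groups, $s\ge R^{(1+\varepsilon)R}\ln n$ implies $sp\ge2R\ln n$ for large $R$. Apply the bound above to one member of each group. The case $m<N$ is the result of [12].

## 4. A second moment with signed weights

The next lemma finds a family of bundles that avoids many rare envy events. Like Achlioptas and Peres [1], we weight solutions to cancel correlations. We allow the weights to be *negative*, which lets us cancel all correlations up to degree $(1-\eta)R$. Signs do no harm, because a nonzero weighted count still certifies a solution. Hypothesis (iii) is a spread condition in the sense of [8].

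**Lemma 2.** *Fix $\eta\in(0,1/10]$ and $c\in(0,1]$. There is $R_0$ such that the following holds for $R_0\le R\le\ln n$.*

*Let $Y_{aj}$ be independent random variables indexed by agents $a$ and goods $j$. For each set $S$ of at most $R$ goods, let $E_{a,S}$ be an event determined by $(Y_{aj})_{j\in S}$.*

*Let $\pi$ be a random labeling of the goods by $[n]$, independent of $Y$. Let $F(\pi)$ be a family of at most $n$ disjoint sets of size at most $R$, with $\pi$ constant on each set. Suppose that:*

(i) *$\Pr[E_{a,S}\mid(Y_{aj})_{j\in T}]\le4^{-R}$ whenever $T\subseteq S$ and $|T|\le(1-\eta)R$;*

(ii) *$\sum_a\Pr[E_{a,S}]\le(1-3\eta)cR\ln n$ for every $S$;*

(iii) *any $t$ specified goods receive specified labels with probability at most $2n^{-ct}$.*

*Then w.h.p. over $Y$, there is a labeling $\pi$ in the support for which no $E_{a,S}$ with $S\in F(\pi)$ occurs.*

*Proof.* **The weights.** Fix $E=E_{a,S}$ and work in $L^2$ of $(Y_{aj})_{j\in S}$. Let $P_T$ be conditional expectation given the coordinates in $T$. Let $P$ project onto the span of all functions of at most $(1-\eta)R$ coordinates. The $P_T$ are commuting projections, so $P\preceq\sum_{|T|\le(1-\eta)R}P_T$.

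If $\phi$ is supported on $E$, then (i) and conditional Cauchy–Schwarz give $\|P_T\phi\|^2\le4^{-R}\|\phi\|^2$. So on the functions supported on $E$, the self-adjoint operator $\mathbf 1_E(I-P)$ is at least $1-2^{-R}$.

We can therefore solve $\mathbf 1_E(I-P)\phi=-\mathbf 1_E$ with $\phi$ supported on $E$. The function $g_{a,S}=(I-P)\phi$ satisfies
$$g_{a,S}=-1\text{ on }E,\qquad Pg_{a,S}=0,\qquad\|g_{a,S}\|^2=-\langle\phi,\mathbf 1_E\rangle\le\frac{\Pr[E]}{1-2^{-R}}.$$
In particular,
$$\|g_{a,S}\|\le\sigma:=2^{1-R},\qquad \sum_a\|g_{a,S}\|^2\le\Lambda:=\frac{(1-3\eta)cR\ln n}{1-2^{-R}}.$$
Define
$$Z=\mathbb E_\pi\prod_a\prod_{S\in F(\pi)}(1+g_{a,S}).$$
Then $\mathbb EZ=1$, and $Z\ne0$ implies the conclusion. It suffices to show $\mathbb EZ^2\le1+o(1)$.

**Expanding the second moment.** Take independent labelings $\pi,\pi'$ with families $F,F'$. Form the bipartite intersection graph on the disjoint union of $F$ and $F'$. Its degrees are at most $R$.

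Call a vertex set $C$ *closed* if each of its members has more than $(1-\eta)R$ goods covered by members of $C$ on the other side. If $C$ is not closed, then $\mathbb E\prod_{S\in C}g_{a,S}=0$: integrate out the uncovered goods of an offending member. For every $C$, Cauchy–Schwarz between the two sides bounds this expectation in absolute value by $\prod_{S\in C}\|g_{a,S}\|$.

The components of a closed set are closed and have at least two vertices. Hence agent $a$'s factor in the second moment has absolute value at most $\exp(\sum_C\prod_{S\in C}\|g_{a,S}\|)$, where $C$ ranges over nonempty connected closed sets. Multiplying over agents gives
$$\mathbb EZ^2\le\mathbb E_{\pi,\pi'}\exp\Big(\Lambda\sum_C\sigma^{|C|-2}\Big).\tag{6}$$

A vertex lies in at most $R^{2t}$ connected sets of size $t$. For large $R$ we have $R^2\sigma\le e^{-3}$. So the sets with $|C|>\ln n$ contribute $O(\Lambda R^4n^{-2})=o(1)$ to the exponent. Call the remaining connected closed sets *small*.

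The closed sets of size two are pairwise disjoint. Extend them to a maximal disjoint collection $\mathcal C$ of small sets. Every small set meets a member of $\mathcal C$, so
$$\sum_{C\text{ small}}\sigma^{|C|-2}\le\left(\tfrac12+\tau\right)\sum_{C\in\mathcal C}|C|,\qquad\tau:=\sum_{t\ge3}R^{2t}\sigma^{t-2}.$$
Note that $\tau\to0$ as $R\to\infty$.

Let $C\in\mathcal C$ and $i=|C\cap F|$. Counting shared goods gives $|C\cap F'|\le i/(1-\eta)\le2i$, and hence $|C|\le2i/(1-\eta)$. Since $(1-3\eta)/(1-\eta)<1-2\eta$, the factor in (6) charged to $C$ is at most $n^{(1-2\eta)cRi}$ for large $R$.

**Averaging over $\pi'$.** Fix $\pi$. Call a subfamily $J\subseteq F$ of size $i\in[1,\ln n]$ *concentrated* if some $\lceil(1-\eta)Ri\rceil$ of its goods use at most $2i$ labels under $\pi'$. Each $C\cap F$ with $C\in\mathcal C$ is concentrated.

Take a union bound over those goods, the list of labels, and the assignment of labels to goods. By (iii), disjoint subfamilies of sizes $i_1,i_2,\dots$ are all concentrated with probability at most
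$$2\prod_l\left[2^Rn^2(2n^{-c}\ln n)^{(1-\eta)R}\right]^{i_l}.$$
The bracket multiplied by $n^{(1-2\eta)cR}$ is at most $n^2(4n^{-\eta c}\ln n)^R$. This is at most $n^{-3}$ for $R\ge10/(\eta c)$ and large $n$. Summing over all collections of subfamilies gives
$$\mathbb EZ^2\le(1+o(1))\Big(1+2\Big[\prod_{\emptyset\ne J\subseteq F}(1+n^{-3|J|})-1\Big]\Big)=1+o(1).\qquad∎$$

## 5. Existence with small bundles

In this section $R_0\le R\le\ln n$. Put $\eta=\varepsilon/10$ and $\ell=\lceil3/\eta\rceil$. Individual agents are groups of size $k=1$.

Give $s$ *poor* groups the quota $r_h=R-1$, and give the other groups the quota $r_h=R$. Let $\kappa\in[\eta,1-3\eta]$ be a constant chosen below. Define $\delta$ by $p_1(\delta)^k=\theta:=n^{-\kappa}$. A group *marks* a good if all its members have loss at most $\delta$ for it. Marks are independent and have probability $\theta$.

By Harris's inequality, a group's loss vector for a good, conditioned on that good being unmarked, stochastically dominates the unconditioned vector. By Strassen's coupling theorem, there is an i.i.d. array of losses $Y_{aj}$, independent of the marks, with the following property. The true loss of $j$ to $a$ is at least $Y_{aj}$ whenever $a$'s group does not mark $j$.

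### 5.1 Candidate allocations

Let $b=\lceil n^{\kappa+\eta}\rceil$. Partition the groups into blocks of between $b$ and $2b$ groups. Let $\pi$ assign goods to blocks uniformly, subject to each block receiving the sum of its quotas. Any $t$ goods receive specified labels with probability at most
$$(2bR)^t/(m)_t\le(2ebR/m)^t\le n^{-ct},\qquad c:=1-\kappa-2\eta .$$

Within a block, list the groups cyclically, starting with those of quota $R$, until each group $h$ has appeared $r_h$ times. Cut the list into segments of lengths between $b/3$ and $b$. No group repeats within a segment.

Split the block's goods by a fixed rule into parts of the corresponding sizes. In each segment choose a uniformly random perfect matching of groups to goods they mark, if one exists.

Call $\pi$ *valid* if all these matchings exist and each group marks fewer than $\ell$ goods of every other resulting bundle. We check that each fixed $\pi$ is valid w.h.p.

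- If a segment of length $t$ has no perfect matching, Hall's theorem gives an empty $i\times(t+1-i)$ rectangle of marks. This has probability at most $2\sum_{i\ge1}(t^2e^{-\theta t/2})^i=o(1/m)$.
- Let $h\ne h'$. In a segment of length $t$ containing $h'$, group $h$ marks the good matched to $h'$ with probability at most $\theta t/(t-1)\le2\theta$. This follows from symmetry among the groups other than $h$. Segments are independent, so the condition on marks fails with probability at most $n^2(2R\theta)^\ell=o(1)$.

By Markov's inequality, w.h.p. at least half of all $\pi$ are valid. Fix such marks and matchings, and condition $\pi$ on being valid. Let $F(\pi)$ be its family of bundles. Hypothesis (iii) of Lemma 2 now holds.

### 5.2 The envy events

Let $a$ belong to group $h$. If $|S|\in\{R-1,R\}$ and $h$ marks fewer than $\ell$ goods of $S$, define
$$E_{a,S}=\Big\{\sum_{j\in S\text{ not marked by }h}Y_{aj}<R\delta+(|S|-r_h)_+\Big\}.$$
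Otherwise let $E_{a,S}$ be empty.

In a valid allocation, $a$ values her own bundle at least $r_h-R\delta$. If $S$ is another bundle and $E_{a,S}$ does not occur, she values $S$ at most $r_h-R\delta$. So the conclusion of Lemma 2 gives an EF allocation.

After conditioning on at most $(1-\eta)R$ coordinates, at least $r=\lceil\eta R/2\rceil$ summands of $E_{a,S}$ remain free. By (4), the conditional probability is at most
$$p_r(1+R\delta)\le\big(2e\beta(1/R+\delta)/\eta\big)^r\le4^{-R},\tag{7}$$
provided $1/R+\delta$ is below a constant depending on $\eta$ and $\beta$. This gives (i). It remains to check (ii).

### 5.3 Theorem 2 for $R\le\ln n$

Take $\kappa=\eta$, so that $c=1-3\eta$ and $\delta\le\beta n^{-\eta}$.

We need a stability estimate. The loss density $f$ satisfies $yf(y)\le\beta^2p_1(y)$. By symmetry among the $R$ summands,
$$x\,p_R'(x)=R\int yf(y)\,p_{R-1}'(x-y)\,dy\le\beta^2R\,p_R(x).$$
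Therefore
$$p_R(x)\le x^{\beta^2R}p\qquad(x\ge1).\tag{8}$$

By Chernoff's bound, we may also assume that each good is marked by at most $6\theta s+6\ln n$ poor agents. Fix $S$ and split the sum in (ii) into three parts.

- Events with threshold $R\delta$ contribute at most $n(\beta R\delta)^{R-\ell}=o(1)$.
- If $|S|=R$, poor agents with no mark in $S$ contribute at most $s\,p_R(1+R\delta)\le(1+o(1))sp$, by (8).
- If $|S|=R$, at most $6R(\theta s+\ln n)$ poor agents have a mark in $S$. Each contributes at most $p^*=p_{R-\ell}(1+R\delta)$.

By (7), $p^*\le4^{-R}$. Appending $\ell$ losses smaller than $1/R$ and using (8) also gives
$$p^*\le(\beta R)^\ell\, p_R(1+R\delta+\ell/R)=O(R^\ell p).$$
So the third part is at most $o(sp)+6\cdot4^{-R}R\ln n$.

If $sp\le(1-\varepsilon)R\ln n$ and $R_0$ is large, the total is below $(1-3\eta)^2R\ln n$. This is (ii).

### 5.4 Theorem 3 for $R\le c_0\ln n$

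Here $c_0=c_0(\varepsilon,\beta)\le1$ is a small constant. Take $\kappa=1-3\eta$, so that $c=\eta$. Since $k\le(1-\varepsilon)R$,
$$\delta\le\beta n^{-\kappa/k}\le\beta n^{-(1+\varepsilon/2)/R}\le\beta e^{-1/c_0}.$$
Thus (7) applies.

By (4), every agent contributes at most $(4e\beta\delta)^{R-\ell}$ to the sum in (ii). A member of a poor group contributes at most an additional $(4e\beta/R)^{R-\ell}$. For small $c_0$ and large $R_0$,
$$(4e\beta\delta)^{R-\ell}\le(4e\beta^2)^R\,n^{-(1+\varepsilon/2)(1-\ell/R)}\le n^{-1-\varepsilon/4}.$$
Using $s\le R^{(1-\varepsilon)R}\ln n$, the sum is at most
$$kn^{-\varepsilon/4}+R^{\ell+1}(4e\beta R^{-\varepsilon})^R\ln n\le2\ln n.$$
This gives (ii) for large $R_0$.

## 6. Existence with large bundles

The following proposition covers the remaining cases of Theorems 2 and 3 as $n\to\infty$.

**Proposition 3.** *Fix $\varepsilon\in(0,1)$ and $c_0>0$. If $R\ge c_0\ln n$ and $k\le(1-\varepsilon)R$, an EF allocation exists w.h.p. as $n\to\infty$.*

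Each group first takes goods that its members like on average. We then repair the violated inequalities with reserved goods. Related correction and rounding ideas are used for the binary perceptron [9, 10].

### 6.1 Two rounding lemmas

Put $H(r)=\sqrt{r\ln(2+N/r)}$, an increasing function of $r$. We use Spencer's theorem in its linear-discrepancy form [16, 17]. For every $M\in[-1,1]^{N\times r}$ and $y\in[0,1]^r$, there is $z\in\{0,1\}^r$ with $\|M(y-z)\|_\infty\le K_0H(r)$, where $K_0$ is absolute.

The first lemma follows the recursion of Doerr and Srivastav [6].

**Lemma 4.** *Let $\rho\ge1$. Any set of at most $\rho n$ goods, with arbitrary utilities in $[0,1]$, can be split into $n$ parts so that each agent values each part within $O(H(\rho))$ of her average over the parts.*

*Proof.* Add a fictitious agent who values every good at 1. Let $\lambda=\ln(2+(N+1)/\rho)$. If $\rho\le(20K_0)^2\lambda$, any parts of size at most $\lceil\rho\rceil$ will do.

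Otherwise, recursively divide a set destined for $j$ parts in the ratio $\lfloor j/2\rfloor:\lceil j/2\rceil$, using Spencer's theorem. If the set has at most $2\rho j$ goods, this changes each agent's average per part by at most $3K_0\sqrt{2\rho\lambda/j}$.

Along a branch, $j$ shrinks by a factor of at least $3/2$ at each step. The changes therefore total at most $20K_0\sqrt{\rho\lambda}\le\rho$. For the fictitious agent, this bound maintains the size hypothesis. ∎

**Lemma 5.** *Let $\xi$ be an $N\times r$ matrix with independent entries, each distributed as half the difference of two independent utilities. There are constants $c_1,K_1>0$, depending only on $\beta$, such that the following holds with probability $1-O(1/r)$. For every $t\in\mathbb R^N$ with $\|t\|_2\le c_1r$, some $z\in\{\pm1\}^r$ satisfies $\|\xi z-t\|_\infty\le K_1H(r)$.*

*Proof.* Let $\xi_j$ be the columns. Comparing second and fourth moments gives a constant $b>0$ with $\mathbb E|\langle v,\xi_j\rangle|\ge b$ for all unit vectors $v$. Put $h=KH(r)$ for a large constant $K$, and define
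$$Q=\sup_{\|v\|_2\le1,\ h\|v\|_1\le br}\ \sum_j\big(\mathbb E|\langle v,\xi_j\rangle|-|\langle v,\xi_j\rangle|\big).$$
Let $W=\sum_j\pm\xi_j$, with independent random signs. Symmetrization and contraction give
$$\mathbb EQ\le2\,\mathbb E\sup_v\langle v,W\rangle\le br/4+2\,\mathbb E\|(|W|-h/8)_+\|_2 .$$
By Hoeffding's inequality, the last expectation is at most $2\sqrt{Nr}\,e^{-h^2/(256r)}$. This is at most $br/8$ for large $K$, so $\mathbb EQ\le br/2$.

Replacing $\xi_j$ by an independent copy $\xi_j'$ decreases $Q$ by at most $|\langle v^*,\xi'_j\rangle|$, where $v^*$ is the original maximizer. The Efron–Stein inequality gives $\operatorname{Var}Q\le r$. So $Q\le3br/4$ with probability $1-O(1/r)$.

On that event, every unit vector $v$ satisfies $\|\xi^{\mathsf T}v\|_1+h\|v\|_1\ge br/4$. The left side is the support function of the convex set $\xi[-1,1]^r+[-h,h]^N$. This set therefore contains the Euclidean ball of radius $br/4$. Round the coefficients to signs by Spencer's theorem. ∎

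### 6.2 Proof of Proposition 3

Adding agents only adds constraints, so assume $k=\lfloor(1-\varepsilon)R\rfloor$. Write $L=\ln n$. A *centered* utility is a utility minus its mean $\mu$.

**Parameters.** Let $I$ be the Cramér rate function of a centered utility. It increases from 0 to $\infty$ on $[0,1-\mu)$. On compact subintervals, $I(x)\asymp x^2$ and $I'(x)\asymp x$.

For a small constant $\eta$, define $x$ by $kI(x)=(1-\eta)L$, and put $y=(1-\eta)x$. Since $L/k$ is bounded, $x\asymp\sqrt{L/R}$ and $I(y)\ge(1-O(\eta))I(x)$.

For a constant $\gamma\le\eta/10$, set
$$R_1=\lfloor(1-4\gamma)R\rfloor,\quad r=\lfloor\gamma R\rfloor,\quad\tau=(R_1+r)y,\quad\Gamma=(R_1x-\tau)/6 .$$
Choose $\eta$ so small that $R_1I(y)\ge(1+\eta)L$. We have $\Gamma\ge\eta Rx/12=\Omega(\sqrt{RL})$, with a constant independent of $\gamma$. Also $H(5\gamma R)\le\sqrt{10\gamma RL}$ for large $n$. So we can choose $\gamma$ small enough that the errors in Lemma 5, and in Lemma 4 with $\rho=5\gamma R$, are both at most $\Gamma$.

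Say that a group *likes* a good if its members' centered utilities for it sum to at least $kx$. Tilt the utility distribution exponentially so that a centered utility has mean $x$. By the Berry–Esseen theorem, the tilted sum lies in $[kx,kx+\sqrt k]$ with probability bounded below. Hence a group likes a good with probability
$$\theta=\Omega\big(e^{-kI(x)-I'(x)\sqrt k}\big)\ge n^{-1+\eta/2}.$$

**The procedure.** We allow $\lfloor(1+\gamma)n\rfloor$ attempts in total, and at most $\lceil L\rceil$ per group. Reserve $r$ fresh pairs of goods for each attempt. The other goods form the stock. An attempt removes at most $R_1$ goods from the stock, so at least $\gamma Rn$ always remain.

Groups make attempts in turn, each until it succeeds. In an attempt, group $h$ scans up to $\lceil2R/\theta\rceil=o(Rn/L)$ stock goods that it has not scanned before. It takes the first $R_1$ that it likes. It finds that many with probability $1-o(1)$.

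Let $W_a$ be agent $a$'s centered value for these goods, plus half her centered value for the attempt's $2r$ reserved goods. Define
$$t_a=\begin{cases}(\tau+5\Gamma-W_a)_+&a\in h,\\-(W_a-\tau)_+&a\notin h.\end{cases}$$
Choosing one good from each reserved pair completes a bundle with centered values $W+\xi z$, where $\xi$ is as in Lemma 5. The attempt *succeeds* if some choice has $\|\xi z-t\|_\infty\le\Gamma$.

In that case the bundle has centered value at least $\tau+4\Gamma$ for members of $h$, and at most $\tau+\Gamma$ for everyone else. Goods from failed attempts are set aside.

**An attempt succeeds w.h.p., given any history.** All that has been revealed about a stock good is that certain groups do not like it. So distinct goods remain independent.

For $a\in h$, symmetry shows that each selected good has centered mean at least $x$. Thus $\mathbb EW_a\ge\tau+6\Gamma$, and Hoeffding's inequality gives
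$$\mathbb Et_a^2\le Re^{-2\Gamma^2/R}=Rn^{-\Omega(1)}.$$

For $a\notin h$, each utility is either unconditioned or conditioned on a decreasing event. By Harris's inequality, this does not increase its moment generating function at positive arguments. By convexity, the moment generating function of the average of a reserved pair is at most that of one utility. Chernoff's bound therefore gives
$$\Pr[W_a>\tau+u]\le e^{-(R_1+r)I(y)-I'(y)u}\qquad(u\ge0),$$
and so $\mathbb Et_a^2=O(Rn^{-1-\eta})$.

Summing over agents, $\mathbb E\|t\|_2^2=o(R^2)$. By Markov's inequality and Lemma 5, an attempt fails with conditional probability at most some $\varphi=o(1)$.

The expected number of failures is $o(n)$. The probability that some group fails $\lceil L\rceil$ times is at most $n\varphi^L=o(1)$. So w.h.p. all groups succeed within the allowed attempts.

**Completion.** All bundles now have the same size $R_1+r$. Each agent therefore prefers her own bundle to every other by at least $3\Gamma$. At most $5\gamma Rn$ goods are unallocated. Distributing them by Lemma 4 changes each comparison by at most $2\Gamma$, so the final allocation is EF. ∎

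### 6.3 A fixed number of groups

Fix $n$, let $k\to\infty$, and suppose $m\ge CN$. Give each group its own $r=\lfloor m/(2n)\rfloor$ pairs of goods. For large $C$ we have $r\ge N$. The errors in Lemma 5, and in Lemma 4 with $\rho=r+2$, are then at most some $\Gamma=O(\sqrt r)$.

For a group $h$, let $W_a$ be half of agent $a$'s centered value for its $2r$ goods. By Chebyshev's inequality, $\|W\|_2^2\le Nr$ w.h.p. The vector $t=5\Gamma\mathbf 1_h-W$ then has norm $O(\sqrt{Nr})$, which is at most $c_1r$ for large $C$.

Lemma 5 selects $r$ goods with centered value at least $4\Gamma$ for members of $h$ and at most $\Gamma$ for all other agents. Do this for every group, and distribute the remaining goods by Lemma 4. The allocation is EF. This completes the proofs of Theorems 2 and 3. ∎
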